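# Covariant holonomy corrections with a single Killing vector, and nonsingular unpolarized Gowdy systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Point-wise holonomy corrections in self dual variables are known to leave the constraint algebra undeformed in spherical symmetry and in the Gowdy model, where the fields depend on one spatial coordinate. We show that a single Killing vector is enough, and we classify all anomaly-free corrections without derivatives. With no symmetry, only a cosmological constant survives. We then impose Lorentzian reality. For one Killing vector we construct real models with both polarizations, a $\bar\mu$-scheme and the classical algebra. For the Gowdy system, the known self dual correction violates the standard reality conditions, and we find all point-wise corrections that respect them. For a family of these we control the full nonlinear evolution of inhomogeneous, unpolarized data of any amplitude. This gives necessary and sufficient conditions on $\bar\mu$ for bounded curvature and for causal geodesic completeness at the classical big bang.

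## I. Introduction

Effective models of loop quantum gravity replace components of the connection in the scalar constraint by functions of holonomies. In an inhomogeneous model this can destroy the algebra of constraints. Ben Achour and Brahma [1], extending [2], found that self dual variables avoid the problem in two cases: spherical symmetry with a scalar field, and the unpolarized Gowdy system. They replace the scalar component $B$ of the magnetic field by a function $f(\mathcal E,B)$, where $\mathcal E$ is the area of the symmetry orbits, and recover the classical algebra.

Their result leaves open how much symmetry is needed, whether the corrected theory is real, and whether it removes singularities. We address these three questions, after recalling what is known.

#### 1. Covariance in inhomogeneous effective models

The early obstructions for real variables [3] have since been overcome in spherical symmetry [4–6]. The general covariant models found there are closely related to two-dimensional dilaton gravity [6,7].

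The closest construction beyond spherical symmetry is the polarized Gowdy model of Bojowald and Duque [8]. Its spacetime metric is reconstructed from a modified structure function, and its singularity is analyzed in the homogeneous sector.

For self dual variables, the spherical correction of [2] was shown in [9] to be unique among constraints quadratic in the triad and free of triad derivatives.

All these models have one inhomogeneous direction. Deformations of the full complex theory exist [10], but they involve derivatives of the connection and have difficulties with reality conditions [11].

#### 2. The holonomy length

A point-wise holonomy is taken along a symmetry orbit, over a coordinate length $\bar\mu$. The improved dynamics [12] keeps the proper length equal to a constant $\sqrt\Delta$. In the Gowdy model this means $\bar\mu^2=\Delta/\mathcal E$. We allow a general function $\bar\mu(\mathcal E)$, because its behaviour at small area decides the fate of the singularity.

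#### 3. Results

1. We classify the anomaly-free point-wise corrections for zero Killing vectors, for one, and for the Gowdy system. One Killing vector is necessary and sufficient for a correction that depends on the connection (Sec. II).
2. With one Killing vector, a real correction has the classical algebra exactly when it defines a Lorentz-invariant nonlinear electrodynamics for the connection along the orbit (Sec. III).
3. We classify the real point-wise corrections of the Gowdy system (Sec. IV A).
4. For a family of them, the curvature of every solution with a constant-area, expanding initial slice stays bounded as $\mathcal E\to0$ if and only if $\bar\mu^2\mathcal E$ stays bounded away from zero. The solution is past causally complete if and only if $\int_0\bar\mu\,d\mathcal E=\infty$ (Sec. IV C).

We know of no earlier real covariant holonomy-corrected model with only one Killing vector, and of no earlier large-data completeness theorem for an unpolarized Gowdy model with covariant holonomy corrections.

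## II. Self dual gravity with Killing vectors and its point-wise regularization

### A. The classical system

We set $8\pi G=1$ and give the orbits unit coordinate volume. The variables are the densitized triad $E^a_i$ and the connection $A^i_a=\Gamma^i_a+iK^i_a$, with $\{A^i_a,E^b_j\}=i\delta^i_j\delta^b_a\delta$. Dot and cross products act on internal indices, and $q=\det q_{ab}=\det E$. The constraints are

$$\mathcal G=\partial_aE^a+A_a\times E^a,\qquad \mathcal V_a=-iF_{ab}\cdot E^b,\qquad \mathcal H=\tfrac12(E^a\times E^b)\cdot F_{ab}. \tag{2.1}$$

With $\omega_a=N\partial_aM-M\partial_aN$, the classical bracket is

$$\{H[N],H[M]\}=\int\omega_a\,q\,q^{ab}\,\mathcal V_b . \tag{2.2}$$

Fields and smearing functions depend on coordinates $x^\alpha$ and are independent of $k$ orbit coordinates $y^m$. We treat three cases:

- $k=0$, the full theory;
- $k=1$, with arbitrary twist, which includes axisymmetry away from the axis;
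- the Gowdy system of [1], with $x^\alpha=\theta$ and $y^m=(x,y)$.

In the last case $A_\theta$ and $E^\theta$ point along the third internal axis, $A_m$ and $E^m$ are orthogonal to it, and $\mathcal E=E^\theta_3=\sqrt{\det q_{mn}}$.

### B. The effective corrections

We keep the Gauss and vector constraints and set

$$\mathcal H_W=\mathcal H+W(A,E). \tag{2.3}$$

Here $W$ is any function of the undifferentiated fields that is entire in $A$ and analytic at real $E$ with $\det E>0$. We call such a correction *point-wise*.

It is *anomaly-free* if the brackets of the constraints vanish on every local solution of the constraints. This definition allows deformed structure functions.

**Result 1.** *A point-wise correction is anomaly-free if and only if*

$$W=q\,V(q_{mn},A_m), \tag{2.4}$$

*with $V$ invariant under internal rotations of the $A_m$. The algebra is then the classical one, off shell.*

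The proof of necessity uses the following fact.

**Lemma 1.** *Any values of $A$ and of a real nondegenerate $E$ are attained, at a given point, by a local solution of $\mathcal G=\mathcal V_a=\mathcal H_W=0$.*

*Proof.* Let the fields depend on one inhomogeneous coordinate $\theta$. In this proof $m$ labels the other two directions. The Gauss constraint determines $\partial_\theta E^\theta$. The other four constraints contain derivatives only through

$$E^\theta\cdot\partial_\theta A_m,\qquad E^m\cdot\partial_\theta A_m,\qquad (E^\theta\times E^m)\cdot\partial_\theta A_m .$$

These four linear forms in $\partial_\theta A_m$ are independent. The first two fix the components along $E^\theta$. On the plane orthogonal to $E^\theta$, the coefficients of the last two are nonzero and orthogonal to each other. In the Gowdy case only the last two forms occur.

We can therefore hold $A_\theta$ and $E^m$ constant and solve the constraints as ordinary differential equations with arbitrary initial values. ∎

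Consequently, an analytic function of the undifferentiated fields that vanishes on all solutions vanishes identically.

### C. Algebra of the corrected constraints

#### 1. The $\{H[N],H[M]\}$ bracket

Terms proportional to $NM$ cancel by antisymmetry. Since $W$ has no derivatives, a derivative of the lapse arises only from

$$\frac{\delta H[M]}{\delta A_b}=\partial_\alpha M\,E^b\times E^\alpha+M(\cdots).$$

Hence

$$\{H_W[N],H_W[M]\}=\int\omega_\alpha\left(q\,q^{\alpha b}\mathcal V_b-iJ^\alpha W\right),\qquad J^\alpha=(E^b\times E^\alpha)\cdot\frac{\partial}{\partial E^b}. \tag{2.5}$$

In the unsmeared bracket $\{\mathcal H_W(x),H_W[M]\}$, choose $M(x)=0$ with $\partial_\alpha M(x)$ arbitrary. Lemma 1 then shows that anomaly freedom requires $J^\alpha W=0$ identically. When this holds, (2.5) is the classical bracket.

The operator $J^\alpha$ rotates the triad about the axis $E^\alpha$ at fixed $A$. If there are at least two inhomogeneous directions, the Jacobi identity for the cross product gives

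$$[J^1,J^2]E^b=E^b\times(E^2\times E^1).$$

The three axes $E^1$, $E^2$ and $E^2\times E^1$ are independent, so all rotations are generated. In the Gowdy case, $J^\theta$ generates the whole residual rotation group. In every case the condition is therefore equivalent to

$$W=W(q_{ab},A_a). \tag{2.6}$$

#### 2. The brackets with the Gauss and diffeomorphism constraints

Under a gauge transformation $\Lambda$, the density $\mathcal H$ is invariant. The variation of $W$ contains no derivatives of the fields, so by Lemma 1 it must vanish identically. Its $\partial_\alpha\Lambda$ term says that $W$ is independent of $A_\alpha$. The remaining term says that $W$ is invariant under rotations of the $A_m$.

Under a diffeomorphism, the failure of $W$ to transform as a density of weight two equals $\partial_\alpha N^b$ times a function of the undifferentiated fields. This too must vanish identically. So $W/q$ is a scalar under the residual transformations

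$$x^\alpha\to x'^\alpha(x),\qquad y^m\to y^m+\lambda^m(x).$$

These leave $q_{mn}$ and $A_m$ unchanged. At a given point they can bring the metric to the form $\delta_{\alpha\beta}\oplus q_{mn}$. In the Gowdy case a reparametrization of $\theta$ suffices. Thus $W/q$ depends only on $q_{mn}$ and $A_m$, which is (2.4).

Conversely, (2.4) is a gauge-invariant density of weight two of the form (2.6), so all its brackets are classical.

#### 3. The remaining brackets

These do not involve $W$. This completes the proof of Result 1. ∎

For $k=0$, the function $V$ is a cosmological constant. For the Gowdy system, the correction of [1] is the special case

$$V=\frac{f(\mathcal E,B)-B}{\mathcal E},\qquad B=A^1_xA^2_y-A^2_xA^1_y. \tag{2.7}$$

For $k=1$, $V$ is an arbitrary function of $q_{yy}$ and $z=A_y\cdot A_y/q_{yy}$. With $\bar\mu=\sqrt{\Delta/q_{yy}}$ and $\tau_j=-i\sigma_j/2$,

$$\operatorname{tr}\exp(\bar\mu A^j_y\tau_j)=2\cos\left(\tfrac12\sqrt{\Delta z}\right). \tag{2.8}$$

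Any entire function of this improved holonomy is therefore allowed.

### D. Adding matter

Consider matter whose Hamiltonian involves gravity only through the undifferentiated metric, such as scalars with any potential or Yang–Mills fields. Its bracket with $W$ is proportional to $NM$ and cancels. The total algebra is again classical.

Closure alone does not imply covariance of the metric. Given the classical algebra, the additional condition is that $\{q_{ab},H_W[N]\}$ contain no derivative of $N$ [5,8]. This holds classically, and $W$ adds no such derivative. Gauge transformations therefore act on the usual spacetime metric as diffeomorphisms, on shell.

## III. Real Lorentzian models with one Killing vector

### A. The classical system

We use the standard reality conditions: $E$ is real, and $A=\Gamma(E)+iK$ with $K_{ab}$ real and symmetric. Modulo rotations, this real slice is the ADM phase space, with

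$$\pi^{ab}=\tfrac12\sqrt q\,(K^{ab}-Kq^{ab}),\qquad \mathcal D_a=-2D_b\pi^b{}_a,$$

$$\mathcal C_0=\mathcal H/\sqrt q=\tfrac12\sqrt q\,(K_{ab}K^{ab}-K^2-R).$$

Write $\xi=\partial_y$, $\rho=|\xi|$ and $\hat\xi=\xi/\rho$. For an invariant triad, $\Gamma_y=\frac12\operatorname{curl}\xi$. Thus

$$A_y=\rho\,(b+ie),\qquad b^a=\frac{1}{2\rho}\epsilon^{acd}\partial_c\xi_d,\qquad e_a=K_{ac}\hat\xi^c, \tag{3.1}$$

and Killing's equation gives $D_a\xi_c=\rho\,\epsilon_{acd}b^d$.

At a point, $e$ and $b$ are arbitrary real vectors. Indeed, the components of $b$ encode the two components of $\nabla\ln\rho$ and the twist.

### B. The effective corrections

Since $A_y$ fills $\mathbb C^3$ on the real slice, a holomorphic function of $A_y$ is real there only if it is constant. A real correction must also involve $\bar A_y$. We therefore take

$$\mathcal C=\mathcal C_0+\sqrt q\,w(\rho,e,b),\qquad h:=e^2+b^2+w, \tag{3.2}$$

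with $w$ real, smooth and rotation invariant. The fields $A$ and $\bar A$ do not Poisson commute, so the bracket of the correction with itself now matters.

**Result 2.** *The constraint (3.2) obeys the classical algebra off shell if and only if*

$$\frac{\partial h}{\partial e}\times\frac{\partial h}{\partial b}=4\,e\times b. \tag{3.3}$$

Up to normalization, (3.3) is the known condition $\mathbf E\times\mathbf H=\mathbf D\times\mathbf B$ for Lorentz invariance of a nonlinear electrodynamics [13]. Here $e$ and $b$ are components of the gravitational connection.

### C. Algebra of the corrected constraints

#### 1. The $\{C[N],C[M]\}$ bracket

Put $m=\partial w/\partial e$ and $n=\partial w/\partial b$. The constraint contains no derivatives of the momenta. Using $K_{ab}=2(\pi_{ab}-\frac12\pi q_{ab})/\sqrt q$, we find

$$Y_{ab}:=\frac{\partial\mathcal C}{\partial\pi^{ab}}=2K_{ab}+m_a\hat\xi_b+m_b\hat\xi_a-q_{ab}\,m\cdot\hat\xi .$$

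It follows that

$$Y_{ab}\hat\xi^b=2e_a+m_a,\qquad Y^{ab}-Yq^{ab}=\frac{4\pi^{ab}}{\sqrt q}+m^a\hat\xi^b+m^b\hat\xi^a. \tag{3.4}$$

Derivatives of the lapse in the metric variation come from $R$ and from $b$. Since $\delta\xi_c=\delta q_{cd}\,\xi^d$,

$$\delta C[N]=-\tfrac12\int\sqrt q\left[(D^aD^bN-q^{ab}D^2N)\,\delta q_{ab}+\epsilon^{abc}n_a\,\partial_bN\,\hat\xi^d\delta q_{cd}\right]+\int N(\cdots).$$

Substitute $\delta q_{ab}=MY_{ab}$, antisymmetrize in $N$ and $M$, and integrate by parts once. This gives

$$\{C[N],C[M]\}=\tfrac12\int\sqrt q\left[-\omega_aD_b(Y^{ab}-Yq^{ab})+\omega\cdot\big((2e+m)\times n\big)\right]. \tag{3.5}$$

The vector $\tilde m=m/\rho$ is Lie dragged by $\xi$, so

$$D_b(\tilde m^a\xi^b+\tilde m^b\xi^a)=2\tilde m^bD_b\xi^a+\xi^aD_b\tilde m^b .$$

Because $\omega\cdot\xi=0$, the contraction of this expression with $\omega_a$ equals $-2\,\omega\cdot(m\times b)$. Inserting (3.4) in (3.5), we obtain

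$$\{C[N],C[M]\}=\int\omega_aq^{ab}\mathcal D_b+\tfrac12\int\sqrt q\;\omega\cdot\big[(2e+m)\times(2b+n)-4\,e\times b\big]. \tag{3.6}$$

The last term vanishes for all lapses exactly when the vector in square brackets is parallel to $\xi$. That vector is built covariantly from $e$ and $b$ alone, and the pair $(e,b)$ can be rotated freely relative to $\xi$. It must therefore vanish, which is (3.3).

#### 2. The brackets with the diffeomorphism constraint

These are classical, because $\mathcal C$ is a scalar density under diffeomorphisms preserving $\xi$. This proves Result 2. ∎

The phase space and the number of first class constraints are unchanged, so there are two local degrees of freedom. Since $\{q_{ab},C[N]\}=NY_{ab}$, the arguments of Sec. II D on matter and covariance apply as they stand.

### D. Solving the closure condition

Where $\partial^2h/\partial e^2$ is invertible, define

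$$\varepsilon=\tfrac12\,\partial h/\partial e,\qquad \mathcal L(\rho,\varepsilon,b)=2e\cdot\varepsilon-h .$$

By (3.4), $\varepsilon$ is the actual extrinsic curvature of the slices, contracted with $\hat\xi$. Condition (3.3) becomes

$$\varepsilon\times\partial_b\mathcal L=b\times\partial_\varepsilon\mathcal L .$$

This says that $\mathcal L$ is invariant under imaginary rotations of $b+i\varepsilon$. It is already invariant under real ones. Locally, and away from $b+i\varepsilon=0$, the general solution is thus

$$\mathcal L=\varepsilon^2-b^2-V(\rho,z,\bar z),\qquad z=(b+i\varepsilon)^2, \tag{3.7}$$

with $V$ real and arbitrary.

Every real function of the improved holonomy (2.8) and its conjugate therefore defines an exactly covariant real model, wherever the Legendre map is invertible. To first order in $V$, one has $w=V$.

An example defined on the entire phase space is the Born–Infeld Hamiltonian

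$$h=\frac2\Delta(\Sigma-1),\qquad \Sigma=\sqrt{1+\Delta(e^2+b^2)+\Delta^2|e\times b|^2}. \tag{3.8}$$

Here $\partial h/\partial e=2[(1+\Delta b^2)e-\Delta(e\cdot b)b]/\Sigma$, and $\partial h/\partial b$ follows by exchanging $e$ and $b$. Their cross product is $4\,e\times b$, because

$$(1+\Delta e^2)(1+\Delta b^2)-\Delta^2(e\cdot b)^2=\Sigma^2 .$$

This model is independent of the normalization of $\xi$, and it reduces to general relativity as $\Delta\to0$.

## IV. The unpolarized Gowdy system with a real loop regularization

### A. The real effective corrections

Write the spatial metric as

$$L^2d\theta^2+r^2\left[e^P(dx+Q\,dy)^2+e^{-P}dy^2\right],\qquad \mathcal E=r^2,\qquad \partial_s=L^{-1}\partial_\theta .$$

We call a point-wise correction *real* if it is real-valued on the real slice. Otherwise $\mathcal H_W=0$ imposes on real data the additional condition $\operatorname{Im}W=0$.

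**Result 3.** *The anomaly-free real point-wise corrections are exactly $W=qV(q_{mn},\psi)$, with $V$ real for real arguments and*

$$\psi=-\tfrac14\left(q^{mn}A_m\cdot A_n+2B/\mathcal E\right). \tag{4.1}$$

*In particular, (2.7) is real only if $f-B$ is independent of $B$.*

*Proof.* Fix $q_{mn}$ and a real oriented orthonormal dyad $e^m_I$, and set $A_{IJ}=e^m_IA^J_m$. On the real slice,

$$A_{IJ}=k_{IK}\epsilon_{KJ}+iK_{IJ},\qquad k_{IJ}=\tfrac12e^m_Ie^n_J\,\partial_sq_{mn}.$$

Both $k$ and $K$ are arbitrary real symmetric matrices. Use the linear coordinates

$$\begin{aligned}
T&=A_{11}+A_{22}=i\operatorname{tr}K, & \tilde T&=A_{11}-A_{22}=-2k_{12}+i(K_{11}-K_{22}),\\
S&=A_{12}-A_{21}=\operatorname{tr}k, & \tilde S&=A_{12}+A_{21}=k_{11}-k_{22}+2iK_{12}.
\end{aligned}$$

At fixed imaginary $T$ and real $S$, the pair $(\tilde T,\tilde S)$ fills $\mathbb C^2$. A real-valued holomorphic function is constant, so $V$ is independent of $(\tilde T,\tilde S)$ there. By analytic continuation it is independent of them everywhere.

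Internal rotations of $A_m$ rotate the vector $(T,S)$. Hence $V$ depends on $A$ only through $T^2+S^2=-4\psi$, which takes all real values on the real slice. The converse follows from Result 1 and the reality of $\psi$.

The last assertion follows from $B/\mathcal E=-\psi-\frac14(\tilde T^2+\tilde S^2)$. ∎

The real correction thus keeps only the shear-free part of $B$. In metric variables it is a potential of the kind familiar from generalized dilaton gravity [7]. We now study the family

$$V=\psi\,g(\chi),\qquad \chi=\bar\mu^2\mathcal E\,\psi,\qquad \nu(\chi):=\chi g'(\chi),\qquad p(\mathcal E):=-\frac{d\ln\bar\mu}{d\ln\mathcal E}. \tag{4.2}$$

The holonomy of the shear-free part of $A_{IJ}$ over proper length $\bar\mu r$ has trace $2\cosh(\frac12\sqrt\chi)$. We make two assumptions:

- $g$ is a real entire function with $g(0)=0$, $g'>0$ on $(0,\infty)$, and $g(\chi)\to\infty$ as $\chi\to\infty$. Examples are $g=\chi$ and $g=\sinh^2(\frac12\sqrt\chi)$.
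- $\bar\mu$ is positive and analytic, $p\ge0$, and $p$ has a finite limit $p_0$ as $\mathcal E\to0$.

The $\mu_0$-scheme has $p=0$, and the improved scheme has $p=\frac12$.

### B. The effective field equations

The pair $\phi=(P,Q)$ is a point of the hyperbolic plane with metric $dP^2+e^{2P}dQ^2$. Norms, products $\langle\cdot,\cdot\rangle$ and $\nabla$ refer to this metric. The constraints are

$$\mathcal C=-\frac{\pi_L\pi_r}{2r}+\frac{L\pi_L^2}{4r^2}+L(2rr_{ss}+r_s^2)+\frac{|\pi_\phi|^2}{Lr^2}+\frac{Lr^2}{4}|\phi_s|^2+Lr^2V,$$

$$\mathcal D=\pi_r\,\partial_\theta r-L\,\partial_\theta\pi_L+\pi_\phi\cdot\partial_\theta\phi ,$$

where $\psi=\eta^2-r_s^2/r^2$ and $\eta=-\pi_L/2r^2$.

We use the areal gauge $r=e^{-\tau}$, with zero shift and $\eta>0$. The classical big bang lies at $\tau\to\infty$. Hamilton's equation for $r$ gives $N=-1/\eta$, so the future unit normal is $\partial_n=-\eta\,\partial_\tau$.

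Set $\sigma^2=\frac14(|\phi_n|^2+|\phi_s|^2)$ and eliminate $\pi_r$ using $\mathcal C=0$. The equations for $\pi_L$, $L$ and $\phi$, together with $\mathcal D=0$, become

$$2\eta_n=V-3\eta^2-\sigma^2,\qquad \frac{L_n}{L}=\frac{\sigma^2+V-\eta^2}{2\eta}-\eta\,\partial_\psi V,$$

$$\nabla_\tau(Lr^2\eta\,\phi_\tau)=\nabla_\theta\Big(\frac{r^2\phi_\theta}{L\eta}\Big),\qquad \eta_s=-\tfrac14\langle\phi_n,\phi_s\rangle .$$

The equation for $\pi_r$ follows by differentiating $\mathcal C=0$, because the algebra closes and $\partial\mathcal C/\partial\pi_r=r\eta\neq0$.

Now define

$$c=\frac1{L\eta},\qquad \mathsf D=c\nabla_\theta,\qquad X_\pm=\phi_\tau\pm c\,\phi_\theta,$$

$$u=\tfrac18\left(|X_+|^2+|X_-|^2\right),\qquad j=\tfrac18\left(|X_+|^2-|X_-|^2\right).$$

Since $\partial_\psi V=g+\nu$, the system takes the form

$$(\nabla_\tau\mp\mathsf D)X_\pm=-(1+\nu)X_\pm+X_\mp, \tag{4.3}$$

$$\partial_\tau\ln\chi=1+4p+u-g,\qquad \partial_\tau\ln c=-2-\nu, \tag{4.4}$$

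$$\mathsf D\ln\chi=j. \tag{4.5}$$

We also record

$$\partial_\tau\ln\psi=3+u-g,\qquad \frac{L_n}{L\eta}=\tfrac12(u-1-g)-\nu. \tag{4.6}$$

Equation (4.3) gives $\partial_\tau j=\mathsf Du-2(1+\nu)j$. With (4.4), this yields

$$\partial_\tau(\mathsf D\ln\chi-j)=-2(1+\nu)(\mathsf D\ln\chi-j),$$

so the constraint (4.5) propagates.

Initial data at $\tau_0$ are smooth periodic functions $\phi$, $\phi_\tau$ and $c>0$, subject only to $\oint\langle\phi_\tau,\phi_\theta\rangle\,d\theta=0$. Equation (4.5) then fixes $\chi>0$ up to a free constant factor.

### C. The fate of the singularity

**Result 4.** *For every such initial datum:*

*(a) The solution exists and is smooth for all $\tau\ge\tau_0$. Uniformly in $\theta$, $X_\pm\to0$ exponentially and $\chi\to\chi_*$, where $g(\chi_*)=1+4p_0$.*

*(b) The Riemann tensor in an orthonormal frame adapted to the slices is $O(1/\bar\mu^2\mathcal E)$. Moreover, $(\bar\mu^2\mathcal E)^2R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}$ tends to a positive constant independent of the data. The curvature is thus bounded as $\mathcal E\to0$ if and only if $\bar\mu^2\mathcal E$ stays bounded away from zero.*

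*(c) The spacetime is past causally geodesically complete if and only if $\int_0\bar\mu\,d\mathcal E=\infty$.*

*(d) Suppose that initially $\max_\theta g(\chi)<1+4\inf_{\mathcal E\ge\mathcal E_0}p$, where $\mathcal E_0$ is the initial area. Then the solution also exists for all $\tau\le\tau_0$ and is future causally geodesically complete. The corrections $g$ and $\nu$ decay exponentially in $-\tau$.*

The condition in (d) restricts only the free constant factor in $\chi$. It does not restrict the amplitude of the waves.

#### 1. A light-cone estimate

We adapt the classical light-cone method for Gowdy spacetimes [14]. For a pair $U_\pm$, write $\|U\|=\max_\pm\sup_\theta|U_\pm|$.

**Lemma 2.** *Suppose $(\nabla_\tau\mp\mathsf D)U_\pm=-\alpha U_\pm+U_\mp+F_\pm$, with $\alpha(\tau,\theta)\ge\alpha_0$ for a constant $\alpha_0$. Then, for $\tau\ge\tau_0$,*

$$\|U\|(\tau)\le e^{-(\alpha_0-1)(\tau-\tau_0)}\|U\|(\tau_0)+\int_{\tau_0}^\tau e^{-(\alpha_0-1)(\tau-\tau')}\|F\|\,d\tau'.$$

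*Proof.* Integration along the characteristics $d\theta/d\tau=\mp c$ gives

$$e^{\alpha_0\tau}\|U\|(\tau)\le e^{\alpha_0\tau_0}\|U\|(\tau_0)+\int_{\tau_0}^\tau e^{\alpha_0\tau'}(\|U\|+\|F\|)\,d\tau'.$$

The claim follows from Grönwall's inequality. ∎

#### 2. Global existence and decay

Since $\nu\ge0$, Lemma 2 applied to (4.3) gives $\|X\|\le X_0:=\|X\|(\tau_0)$. Hence $0\le u\le X_0^2/4$, and (4.4) implies

$$1-g(\chi)\le\partial_\tau\ln\chi\le1+4\sup_{\mathcal E\le\mathcal E_0}p+X_0^2/4-g(\chi).$$

The lower bound is positive for small $\chi$, and the upper bound is negative for large $\chi$. So $\chi$ stays in a compact subinterval of $(0,\infty)$, on which $\nu\ge\nu_1>0$. A second application of Lemma 2 gives

$$\|X\|\le X_0\,e^{-\nu_1(\tau-\tau_0)}. \tag{4.7}$$

In particular, $\phi$ remains in a compact set.

Next let $Z_\pm=\mathsf DX_\pm$. With $\mathcal R$ the curvature tensor of the hyperbolic plane,

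$$[\nabla_\tau,\mathsf D]=-(2+\nu)\mathsf D+\mathcal R(\phi_\tau,c\phi_\theta).$$

By (4.5), $\mathsf D\nu=\chi\nu'j$. Differentiating (4.3) therefore gives

$$(\nabla_\tau\mp\mathsf D)Z_\pm=-(3+2\nu)Z_\pm+Z_\mp-\chi\nu'jX_\pm+\mathcal R(\phi_\tau,c\phi_\theta)X_\pm . \tag{4.8}$$

The last two terms are $O(\|X\|^3)$. Lemma 2 with $\alpha_0=3$ then bounds $\|Z\|$ by a decaying exponential.

In the coordinates $(P,Q)$, the left side of (4.3) is $(\partial_\tau\mp c\,\partial_\theta)X_\pm$ plus a Christoffel term bilinear in $X_+$ and $X_-$. Together with (4.4) and $\phi_\tau=\frac12(X_++X_-)$, this is a diagonal hyperbolic system for $(\phi,X_\pm,\ln\chi,\ln c)$. It preserves the relation $X_+-X_-=2c\phi_\theta$, since the difference of the two sides obeys $\partial_\tau(\cdot)=-(2+\nu)(\cdot)$.

A smooth quasilinear symmetric hyperbolic system has a unique local smooth solution, which continues as long as its $C^1$ norm stays finite [15]. Here

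$$\nabla_\theta X_\pm=Z_\pm/c,\qquad \partial_\theta\ln\chi=j/c,\qquad \partial_\tau\partial_\theta\ln c=-\chi\nu'j/c .$$

By (4.4), $\ln c$ is bounded on finite intervals, and hence so is the whole $C^1$ norm. The solution is global.

Finally, $u\to0$ and $p\to p_0$. Fix a neighbourhood of $\chi_*$. At late $\tau$ and outside this neighbourhood, $\partial_\tau\ln\chi$ has the sign of $\chi_*-\chi$ and is bounded away from zero. So $\chi\to\chi_*$ uniformly, which proves (a).

#### 3. Curvature

Use the orthonormal coframe

$$d\tau/\eta,\qquad L\,d\theta,\qquad re^{P/2}(dx+Q\,dy),\qquad re^{-P/2}dy .$$

By (4.5) and (4.6), its structure coefficients are $\eta$ times fixed polynomials in $g$, $\nu$ and the components of $X_\pm$ in the frame $(dP,e^PdQ)$.

The frame derivatives that act nontrivially on these coefficients are $\eta\,\partial_\tau$ and $\eta c\,\partial_\theta$. Eliminating $\tau$-derivatives with (4.3)–(4.6), each Riemann component equals $\psi=\chi/\bar\mu^2\mathcal E$ times a fixed polynomial in

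$$X_\pm,\quad Z_\pm,\quad g,\quad \nu,\quad \chi\nu',\quad p .$$

These quantities converge to their values on the homogeneous solution $X_\pm=0$, $\chi=\chi_*$ of the model with $p\equiv p_0$. That solution is a diagonal Bianchi I metric. Its Kretschmann scalar is four times the sum of the squared sectional curvatures of the six frame planes, and the orbit plane has sectional curvature $\psi$.

Thus $R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}/\psi^2$ tends to a constant that is at least $4$ and independent of the data. This proves (b).

#### 4. Past completeness

Consider a future-directed causal geodesic with affine parameter $\lambda$. Let its tangent have components $v(1,\beta,\beta_\perp)$ along $\partial_n$, $\partial_s$ and the orbit. Then

$$\beta^2+\beta_\perp^2\le1,\qquad d\tau/d\lambda=-\eta v .$$

With $\mathcal K$ the actual extrinsic curvature and $\vec v$ the spatial part of the tangent, the geodesic equation gives

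$$dv/d\lambda=-\mathcal K(\vec v,\vec v)-v^2\beta\,\partial_s\ln|N| .$$

The eigenvalues of $\mathcal K$ along the orbit are $\eta(1\pm\frac12|\phi_\tau|)$, and $\partial_s\ln|N|=-\frac12\eta j$. Using (4.6),

$$\frac{d\ln v}{d\tau}=\left[\tfrac12(u-1-g)-\nu\right]\beta^2+(1+\varsigma)\beta_\perp^2-\tfrac12j\beta,\qquad |\varsigma|\le\tfrac14(|X_+|+|X_-|). \tag{4.9}$$

The right side is bounded on finite $\tau$-intervals, so no geodesic ends at finite $\tau$. It is also at most $1+u+|\varsigma|$, and (4.7) then gives $v\le C/r$.

Since $\eta=\sqrt\chi/(\bar\mu r)$, the past affine length satisfies

$$\int_{\tau_0}^\infty\frac{d\tau}{\eta v}\ \ge\ C'\int_{\tau_0}^\infty\bar\mu\,r^2\,d\tau=\frac{C'}2\int_0^{\mathcal E_0}\bar\mu\,d\mathcal E ,\qquad C'>0 .$$

Conversely, take a geodesic with nonzero conserved momentum along the orbits. Because $\phi$ stays in a compact set, $v\ge v|\beta_\perp|\ge C''/r$ with $C''>0$. The reverse inequality then holds with another constant. This proves (c).

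#### 5. The expanding direction

Put $t=-\tau$. Under the hypothesis of (d), equation (4.4) and the monotonicity of $g$ give $\partial_t\ln\chi\le-\delta$ for some $\delta>0$, at all later times. Hence $g+\nu\le Ce^{-\delta t}$.

Integrating (4.3) and (4.8) along characteristics bounds $\|X\|$ and $\|Z\|$ on finite $t$-intervals. Equation (4.4) then bounds $\ln\chi$ and $\ln c$ there. The continuation argument above gives global existence.

For completeness we bound the rate of change of the area along a geodesic, as is done in general relativity in [16]. Along the geodesic,

$$\frac{d\ln\eta}{dt}=-\tfrac12(3+u-g)+\tfrac12j\beta .$$

Combining this with (4.9) gives

$$\frac{d\ln(\eta v)}{dt}=-\frac1{16}\sum_\pm|X_\pm|^2(1\mp\beta)^2-(1+\varsigma)\beta_\perp^2-\frac{3-\beta^2}{2}+\frac g2(1+\beta^2)+\nu\beta^2 .$$

Since $\beta_\perp^2\le(1-\beta)(1+\beta)$, the inequality $\frac14xy\le\frac1{16}x^2+\frac14y^2$ gives

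$$|\varsigma|\beta_\perp^2\le\frac1{16}\sum_\pm|X_\pm|^2(1\mp\beta)^2+\frac{1+\beta^2}{2}.$$

Therefore $d\ln(\eta v)/dt\le g+\nu$, which is integrable. The rate $dt/d\lambda=\eta v$ is bounded, so $t\to\infty$ requires infinite affine parameter. This proves (d). ∎

### D. Three choices of holonomy length

| $\bar\mu^2$ | Kretschmann scalar as $\mathcal E\to0$ | Past causal completeness |
|---|---|---|
| constant | diverges | no |
| $\Delta/\mathcal E$ | tends to a data-independent multiple of $\Delta^{-2}$ | no |
| $\Delta/\mathcal E+\Delta^2/\mathcal E^2$ | tends to zero | yes |

The third choice agrees with the improved scheme at macroscopic areas. With it, every datum satisfying $g(\chi)<3$ generates a spacetime that is causally geodesically complete in both time directions.

Massless scalar fields only replace the hyperbolic plane by its product with a Euclidean space. Result 4 holds for them with the same proof.

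## V. Discussion

The undeformed algebra found in [1] has a simple origin. In self dual variables, the gradient of the lapse enters the evolution only through a rotation of the triad, and a function of the metric and of the connection along the orbits does not see that rotation. The mechanism needs one Killing vector, and it accounts for every anomaly-free point-wise correction in the three settings treated here.

Reality is a separate condition. With one Killing vector it leads to (3.3), whose solutions still contain a free function of the improved holonomy. In the Gowdy system it selects the invariant $\psi$ in place of $B$. The corrections (4.2) then damp both polarizations towards the classical singularity. In the complete solutions there is no bounce: the orbit area tends to zero only at infinite affine distance.

These results have limits. The models are effective, and their correction functions have not been derived from a quantum constraint operator. The reality statements refer to the standard reality conditions. With one Killing vector we have proved covariance away from any axis, but not global existence.

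Result 4 also uses an unbounded $g$. For the periodic replacement $\psi\to\sin^2(\sqrt{\Delta\psi})/\Delta$ one has $g\le1$. Equation (4.6) then makes $\psi$ grow at least like $e^{2\tau}$ for as long as the solution exists. Within this class, a bounded holonomy function therefore does not by itself bound the expansion rate.
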